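\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Sharp pinching for closed geodesics on $S^2$]{The sharp short-long dichotomy for closed geodesics of reversible Finsler metrics on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq1$ be an integer. We prove that if the flag curvatures of a reversible Finsler metric on $S^2$ satisfy $(\frac n{n+1})^2<K\leq1$, then every prime closed geodesic which is not simple has at least $n(n+2)$ self-intersections and length at least $2\pi(n+2)$. Both bounds and the pinching constant are optimal for every $n$, already among Riemannian metrics. This determines the best pinching constants in Ballmann's theorem, and in Bangert's theorem in dimension two. In the reversible case it extends a theorem of Hryniewicz and Salom\~ao from one self-intersection to any number.
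\end{abstract}

\maketitle

\section{Introduction and Main Results}

On a sphere of almost constant curvature, a prime closed geodesic either resembles a great circle or is long and complicated. Call a metric \emph{$\delta$-pinched} if its curvatures satisfy $\delta\leq K\leq1$. In dimension two the basic statement is the following.

\begin{theo}[Ballmann~\cite{Ba}]\label{ballmann}
For all $k$ and $T$ there is $\delta<1$ such that, for any $\delta$-pinched Riemannian metric on $S^2$, each non-simple prime closed geodesic has at least $k$ self-intersections and length greater than $T$.
\end{theo}

Bangert~\cite{Ban} proved the dichotomy for lengths on spheres of every dimension. Hryniewicz and Salom\~ao asked how much pinching such a dichotomy requires on $S^2$, for Finsler metrics as well~\cite[\S1, question a)]{HS}. They found the exact answer for one self-intersection. Recall that the reversibility of a Finsler metric $F$ is $r=\max\{F(-v):F(v)=1\}$, and that $F$ is reversible when $r=1$.

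\begin{theo}[Hryniewicz and Salom\~ao~\cite{HS}]\label{hs}
A Finsler metric on $S^2$ with $(\frac r{r+1})^2<K\leq1$ has no closed geodesic in the weak flat knot type of the figure eight. For every $r\geq1$ and $\delta<(\frac r{r+1})^2$ there is a $\delta$-pinched metric with reversibility $r$, Riemannian if $r=1$, having a closed geodesic with exactly one self-intersection, which is transverse.
\end{theo}

The same authors~\cite{HS2} recently proved that every prime periodic orbit of a dynamically convex Reeb flow on $S^3$ is a fibered knot, with self-linking number $2g-1$ if its genus is $g$. By Harris and Paternain~\cite{HP}, this applies to lifts of closed geodesics under the pinching of Theorem~\ref{hs}. These results use the curvature through dynamical convexity, so they give nothing more when the pinching improves. Theorem~\ref{ballmann} does improve with the pinching, but to our knowledge its optimal constants were not known beyond the threshold $1/4$.

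\subsection{Main results}

A prime closed geodesic $\gamma$ of a reversible Finsler metric meets itself only transversely. We write $L(\gamma)$ for its length and $N(\gamma)$ for its number of self-intersections, that is, the number of unordered pairs of distinct parameters in $\R/L(\gamma)\Z$ with the same image.

\begin{theo}\label{main}
Let $n\geq1$ be an integer.
\begin{itemize}
\item[(i)] Suppose that the flag curvatures of a reversible Finsler metric on $S^2$ satisfy
\begin{equation}\label{pinch}
\left(\frac n{n+1}\right)^2<K\leq1 .
\end{equation}
Then every non-simple prime closed geodesic $\gamma$ satisfies
\[
N(\gamma)\geq n(n+2)\qquad\text{and}\qquad L(\gamma)\geq2\pi(n+2).
\]
If $n\geq2$, every simple closed geodesic has length in $[2\pi,2\pi/\sqrt{K_{\min}}]$.
\item[(ii)] For every $0<\delta<(\frac{n+1}{n+2})^2$ there is a $\delta$-pinched Riemannian metric on $S^2$ with a prime closed geodesic $\gamma$ such that $N(\gamma)=n(n+2)$ and $L(\gamma)=2\pi(n+2)$.
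\end{itemize}
\end{theo}

Thus, as the pinching passes $1/4$, $4/9$, $9/16,\dots$, the least possible positive number of self-intersections jumps to $3$, $8$, $15,\dots$, and it is constant between these values.

\begin{coro}\label{cor}
Consider either the class of Riemannian metrics or the class of reversible Finsler metrics on $S^2$. For an integer $k\geq2$, the infimum of those $\delta$ for which $\delta$-pinching forces $N\geq k$ for all non-simple prime closed geodesics is
\[
\left(\frac{\lfloor\sqrt k\rfloor}{\lfloor\sqrt k\rfloor+1}\right)^2 .
\]
For $T\geq6\pi$, the corresponding infimum for the condition $L>T$ is $(1-\lfloor T/2\pi\rfloor^{-1})^2$.
\end{coro}

\begin{proof}
Put $n=\lfloor\sqrt k\rfloor$, respectively $n=\lfloor T/2\pi\rfloor-1$. Apply (i) with $n$ and (ii) with $n-1$. If $n=1$, use the examples of Theorem~\ref{hs} instead of (ii).
\end{proof}

The substance of Theorem~\ref{main} is the case $n\geq2$. For Riemannian metrics and $n=1$ we claim no novelty; see~\cite{Ba} and the argument of Ballmann, Thorbergsson and Ziller recalled in~\cite[\S1]{HS}.

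\begin{remark}
Reversibility cannot be dropped from (i). For $n\geq2$, take the Katok metric given by the round sphere and a rotational wind of angular speed $1/(n+1)$; see~\cite[\S3.3]{HS}. It has $K\equiv1$ and $r=(n+2)/n$. Geodesics near the equator which travel against the wind close up with length $2\pi(n+1)$, after $n$ turns around the axis. We do not determine the optimal constants for $r>1$.
\end{remark}

\subsection{Outline of the main arguments}

Curvature enters only through a lower bound $\pi$ for the injectivity radius and an upper bound $\ell<\pi(n+1)/n$ for the distance to the first conjugate point. From these we derive, for $n\geq2$, an inequality which for Riemannian metrics follows from Toponogov's theorem (Proposition~\ref{compare}). Its proof is modeled on Blaschke's rolling theorem~\cite{Bl}. It implies that a geodesic loop shorter than $2\pi(n+1)$ has length in one of the disjoint intervals $[2j\pi,2j\ell]$, $1\leq j\leq n$. We call $j$ the level of the corresponding self-intersection.

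Consecutive self-intersections of one level bound a thin convex lens. Using these lenses we show that the first $\lceil n/2\rceil$ levels, as far as the length of the geodesic allows them, all have the same number $2q$ of elements. This suffices if $q\geq n+2$. If $q\leq n+1$, a parity argument produces further self-intersections. These two steps were suggested by Hopf's secant proof of the Umlaufsatz~\cite{Ho} and by Yorke's lower bound for periods~\cite{Yo}, although neither result is used.

The examples in (ii) are oblate versions of the spheres of revolution constructed in~\cite{HS}. The geodesics on them are satellites of the equator in the sense of Angenent~\cite{An}.

\section{Preliminaries}

Until \S\ref{examples} we fix a reversible Finsler metric on the oriented sphere satisfying~\eqref{pinch}, with distance function $d$. Geodesics have unit speed. By reversibility, two geodesics which are tangent at a point agree up to a change of parameter $t\mapsto\pm t+c$.

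\subsection{Notation and standard facts}

Choose $\eta$ with $0<n\eta<\pi$ such that $K>(\pi/\ell)^2$ for $\ell:=\pi+\eta$. Put
\[
\omega=2\pi+\eta,\qquad J_m=[m\pi,m\ell].
\]
Then $J_m+J_{m'}=J_{m+m'}$, and
\begin{equation}\label{order}
m\ell<(m+1)\pi\qquad\text{for }0\leq m\leq n.
\end{equation}

The normal component of a Jacobi field solves $f''+Kf=0$. Hence conjugate points are at least $\pi$ apart, and a geodesic segment of length $\ell$ contains in its interior a point conjugate to its initial point. By Rademacher~\cite{Ra}, geodesic loops have length at least $2\pi$. By Klingenberg's lemma for reversible metrics~\cite[Lemma 12.2.5]{Sh}, the injectivity radius is therefore at least $\pi$. So a geodesic segment of length at most $\pi$ is minimizing, and it is the only minimizer if its length is less than $\pi$.

A \emph{convex domain} is a connected surface with boundary and corners, immersed in $S^2$ and complete for the induced metric, whose sides are geodesics and whose corners are convex. The following elementary facts are proved in the appendix.

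\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Two different geodesic segments with the same endpoints, one of which may be constant, have total length at least $2\pi$.
\item[(b)] Any two points of a convex domain are joined in it by a geodesic of length at most $\ell$. In particular, convex domains are compact.
\item[(c)] Let $\alpha(r),\beta(r)$ be smooth curves with $0<d(\alpha(r),\beta(r))<\pi$, and let $c_r$ be the minimal geodesic from $\alpha(r)$ to $\beta(r)$. If $(\dot\alpha,\dot c_r)$ and $(\dot\beta,\dot c_r)$ are bases of the same orientation, then the $c_r$ sweep out an immersed surface.
\item[(d)] The complement of the union of two closed balls of radius $\rho<\pi/2$ is connected.
\end{itemize}
\end{lemma}

\subsection{A comparison inequality}

In the rest of this section $n\geq2$, so that $\eta<\pi/2$.

\begin{prop}\label{compare}
For every geodesic $\gamma$ and every point $z$,
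\[
d(\gamma(0),z)+d(z,\gamma(\ell))\leq\ell .
\]
\end{prop}

\begin{proof}
Fix $\rho\in(\eta,\pi/2)$ and put $s=\ell-\rho\in(\pi/2,\pi)$. Let $x=\gamma(0)$, and let $B$ be the open ball of radius $s$ about $x$. Its boundary $\Sigma$ is a smooth circle.

Suppose that $m\in\Sigma$ is a critical point of $d(y,\cdot)|_\Sigma$ with value $\rho$, and let $c$ be the radial geodesic from $x$ through $m$. At $m$ the differentials of $d(x,\cdot)$ and $d(y,\cdot)$ are unit covectors with the same kernel, so they agree up to sign. There are two possibilities.
\begin{itemize}
\item[(1)] $y=c(s-\rho)$. Then, by the triangle inequality, $m$ is the only point of $\Sigma$ within distance $\rho$ of $y$.
\item[(2)] $y=c(\ell)$. The segment $c|_{[0,\ell]}$ has positive index, while its two parts separated by $m$ are shorter than $\pi$. So the second derivative of $d(x,\cdot)+d(\cdot,y)$ along $\Sigma$ is negative at $m$. Thus $m$ is a strict local maximum of $d(y,\cdot)|_\Sigma$.
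\end{itemize}

\emph{Claim. Let $m_1\neq m_2$ divide $\Sigma$ into closed arcs $A,A'$. No point $y$ satisfies $d(y,m_1),d(y,m_2)>\rho$ and $d(y,A),d(y,A')<\rho$.}

Suppose that $y$ does. By Lemma~\ref{basic}(d) we can move it to $x$ keeping its distances to $m_1$ and $m_2$ larger than $\rho$. At some moment $\max\{d(y,A),d(y,A')\}=\rho$, say $d(y,A)=\rho\geq d(y,A')$. A point $m\in A$ nearest to $y$ is interior to $A$, so it is a local minimum of $d(y,\cdot)|_\Sigma$. Hence we are in case (1). This contradicts $d(y,A')\leq\rho$ and proves the claim.

Now let $y_0=\gamma(\ell)$ and $m_1=\gamma(s)$. By (2), points of $\Sigma$ near $m_1$ on either side are at distance less than $\rho$ from $y_0$. If some $m_2\in\Sigma$ had $d(y_0,m_2)>\rho$, then $y=\gamma(\ell+\epsilon)$ would contradict the claim for small $\epsilon>0$. So $\Sigma$ lies in the closed ball $B'$ of radius $\rho$ about $y_0$. The complement of $B'$ is connected, misses $\Sigma$, and contains $\gamma(\eta)\in B$. Therefore it is contained in $B$.

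If $z\in B$, then $z$ lies on a minimal geodesic from $x$ to some $m\in\Sigma$. If $z\notin B$, then $z\in B'$, and prolonging the minimal geodesic from $y_0$ to $z$ shows that $z$ lies on a minimal geodesic from $y_0$ to some $m\in\Sigma$. In both cases $d(x,z)+d(z,y_0)\leq d(x,m)+d(m,y_0)\leq\ell$.
\end{proof}

\subsection{Loops and bigons}

\begin{lemma}\label{loops}
For every geodesic $\gamma$, all $t,w\in\R$ and all integers $j\geq0$,
\begin{align}
d(\gamma(t),\gamma(t+j\omega))&\leq j\eta,\label{near}\\
d(\gamma(t),\gamma(t+w))&\geq\pi-j\eta-|w-j\omega-\pi|.\label{far}
\end{align}
No geodesic loop has length in $(2j\ell,2(j+1)\pi)$, for $0\leq j\leq n$.
\end{lemma}

\begin{proof}
Proposition~\ref{compare}, applied to $\gamma(t+\pi+\cdot)$ and $z=\gamma(t)$, gives~\eqref{near} for $j=1$, hence for all $j$. Since $d(\gamma(t+j\omega),\gamma(t+j\omega+\pi))=\pi$, the triangle inequality gives~\eqref{far}. Its right-hand side is positive for $w\in(2j\ell,2(j+1)\pi)$.
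\end{proof}

\begin{lemma}\label{bigon}
Let $\alpha\neq\beta$ be geodesic segments from $x$ to $y$ with lengths $b\leq a\leq2\pi$, where $a$ is the length of $\alpha$. If $b\leq\ell$ or $a<2\pi$, then $a+b\leq2\ell$.
\end{lemma}

\begin{proof}
Let $z=\alpha(a/2)$, and prolong $\beta$ if necessary. By Proposition~\ref{compare},
\[
a=d(x,z)+d(z,y)\leq d(x,z)+d(z,\beta(\ell))+|\ell-b|\leq\ell+|\ell-b| .
\]
This is the assertion if $b\leq\ell$. If $b>\ell$, then $a=b$ and equality holds throughout, so $\beta|_{[\ell,b]}$ is the final part of a minimal geodesic from $z$ to $y$. For $a<2\pi$ that geodesic is $\alpha|_{[a/2,a]}$. Hence $\alpha=\beta$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\gamma:\R\to S^2$ be a prime closed geodesic, and write $L=L(\gamma)$, $N=N(\gamma)$. The case $n=1$ of (i) is treated in \S\ref{first}, and the case $n\geq2$ in \S\S\ref{lenses}--\ref{count}. Part (ii) is proved in \S\ref{examples}.

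\subsection{The case $n=1$}\label{first}

Suppose that $\gamma$ is not simple. If it passes three times through some point, then $N\geq3$, and $L\geq6\pi$ because $\gamma$ splits into three loops. Otherwise all multiple points are double. One of them, $x$, splits $\gamma$ into loops $\gamma_1,\gamma_2$.

If these loops met only at $x$, then $x$ would be a cut point of the connected plane graph $\gamma$, so some face would have two corners at $x$. The completion of a face is a convex domain. Joining the two corners by Lemma~\ref{basic}(b) would give a geodesic loop of length at most $\ell<2\pi$, which is impossible.

After their corners at $x$ are rounded apart, $\gamma_1$ and $\gamma_2$ are transverse closed curves, so they cross an even number of times. They therefore have two further common points $y,z$, and $N\geq3$. The points $x,y,z$ cut each loop into three arcs, one for each pair of points. Applying Lemma~\ref{basic}(a) three times gives $L\geq6\pi$.

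\subsection{Crossings and lenses}\label{lenses}

From now on $n\geq2$. If $L\leq2\ell$, then $L<4\pi$ and $\gamma$ is simple. So we assume $L>2\ell$.

A \emph{crossing} is a pair $X=(s,t)\in\R^2$ with $0<t-s<L$ and $\gamma(s)=\gamma(t)$. Its \emph{span} is $t-s$, its \emph{midpoint} is $(s+t)/2$, and its \emph{sign} is the orientation of the basis $(\dot\gamma(s),\dot\gamma(t))$. Its \emph{flip} $X^*=(t,s+L)$ has the opposite sign and span $L-(t-s)$. There are $2N$ crossings per period, that is, modulo translation by $(L,L)$.

An integer $j$ is \emph{admissible} if $1\leq j\leq n$ and $2j\ell<L$. For such $j$, a crossing has \emph{level} $j$ if its span lies in $J_{2j}$, that is, if $|t-s-j\omega|\leq j\eta$. By Lemma~\ref{loops},
\begin{equation}\label{level}
\gamma(s)=\gamma(t)\ \text{ and }\ |t-s-j\omega|<\pi\quad\Longrightarrow\quad(s,t)\text{ has level }j .
\end{equation}

Two different crossings $(s,t)$, $(s',t')$ of level $j$ satisfy $|s'-s|+|t'-t|\geq2\pi$ by Lemma~\ref{basic}(a), while $|(t'-t)-(s'-s)|\leq2j\eta<2\pi$. So $s'-s$ and $t'-t$ are non-zero and have the same sign. Hence \emph{both coordinates order the crossings of a given level in the same way, and their midpoints are at least $\pi$ apart}.

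\begin{lemma}\label{lens}
Let $X=(s,t)$ and $X'=(s',t')$ be consecutive crossings of level $j$, and let $j\eta<D<\pi$. Then $X$ and $X'$ have opposite signs. The lower side $\gamma|_{[s,s']}$ and the upper side $\gamma|_{[t,t']}$ bound a convex domain $\Lambda$, which is a disk with two corners. Away from the corners, $\Lambda$ is foliated by minimal geodesics joining a point $\gamma(u)$ of the lower side to a point $\gamma(v)$ of the upper side, with
\begin{equation}\label{rung}
d(\gamma(u),\gamma(v))+|v-u-j\omega|<D .
\end{equation}
If $X$ is positive, $\Lambda$ lies to the left of its lower side and to the right of its upper side. If $X$ is negative, left and right are exchanged.
\end{lemma}

We call $\Lambda$ a \emph{lens}, and the leaves its \emph{rungs}.

\begin{proof}
Put $e=t-s-j\omega$ and $e'=t'-s'-j\omega$. Starting at $X$, increase one coordinate by $|e|$ to reach the line $v=u+j\omega$. Follow this line, and then increase one coordinate by $|e'|$ to reach $X'$. This path is monotone, because $(s'+t')-(s+t)\geq2\pi>|e|+|e'|$. Along it the left-hand side of~\eqref{rung} is at most $j\eta$, by~\eqref{near}. Approximate it by a smooth path $(u,v)$ from $X$ to $X'$ with $u',v'>0$ which satisfies~\eqref{rung}.

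At an interior point of this path, let $c$ be the minimal geodesic from $\gamma(u)$ to $\gamma(v)$. If $c$ were constant or tangent to $\dot\gamma(u)$, we would have $\gamma(v)=\gamma(u_*)$ with $|u_*-u|=d(\gamma(u),\gamma(v))$. By~\eqref{rung} and~\eqref{level}, $(u_*,v)$ would be a crossing of level $j$ strictly between $X$ and $X'$. So $c$ is transverse to $\dot\gamma(u)$, and likewise to $\dot\gamma(v)$.

The orientations of $(\dot\gamma(u),\dot c)$ and $(\dot\gamma(v),\dot c)$ are therefore constant along the path. Near $X$ the segments $c$ fill the convex sector between the two outgoing branches, and both orientations equal the sign of $X$. Near $X'$ they fill the convex sector between the two incoming branches, and both orientations are opposite to the sign of $X'$. The assertions now follow from Lemma~\ref{basic}(c).
\end{proof}

\begin{lemma}\label{spacing}
If $j\leq n-1$, the midpoints of consecutive crossings of level $j$ differ by an element of $J_1$.
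\end{lemma}

\begin{proof}
Take the lens $\Lambda$ with $D<\pi-\eta$. We must show that its perimeter is at most $2\ell$. By Lemma~\ref{bigon}, it suffices to show that each side $\alpha$ is shorter than $2\pi$.

If not, join $\alpha(0)$ to $\alpha(2\pi)$ in $\Lambda$ by a geodesic of length $b\leq\ell$. It meets the rung ending at $\alpha(\pi)$, so it passes within distance $D$ of $\alpha(\pi)$. Both its endpoints are at distance $\pi$ from $\alpha(\pi)$, hence $b\geq2(\pi-D)>2\eta$. But Lemma~\ref{bigon} gives $2\pi+b\leq2\ell$, that is, $b\leq2\eta$.
\end{proof}

\begin{lemma}\label{exist}
There is a crossing of level $1$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{loops}, $\gamma$ is then injective on every interval of length less than $4\pi$. By~\eqref{near}, the minimal geodesics $c_u$ from $\gamma(u)$ to $\gamma(u+\omega)$ have length at most $\eta$. As in Lemma~\ref{lens}, they are non-constant and transverse to $\gamma$ at both ends. We claim that $(\dot\gamma(u),\dot c_u)$ and $(\dot\gamma(u+\omega),\dot c_u)$ have the same orientation. It suffices to check this for $u=0$.

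Use exponential coordinates on the open ball of radius $\pi$ about $x=\gamma(0)$, with a polar angle $\theta$ vanishing in the direction $\dot\gamma(0)$. The arc $\beta(v)=\gamma(\omega+v)$, $|v|\leq\pi/2$, lies in this ball. By the injectivity of $\gamma$ noted above, it misses the diameter $\gamma((-\pi,\pi))$ and is nowhere tangent to a radial geodesic. So we may assume that $0<\theta<\pi$ on $\beta$, and $\theta\circ\beta$ has non-vanishing derivative. The claim says that this derivative is negative.

Suppose it is positive. The segment $c_{\pi/2}$ lies in the ball, and by Lemma~\ref{basic}(a) it meets the diameter only at $\gamma(\pi/2)$. So $\theta$ takes on it every value between $0$ and $\theta(\beta(\pi/2))$. Hence it contains a point $p$ on the same radius as $z=\beta(-\pi/2)$. Put $a=d(p,\gamma(\pi/2))$. Then $|d(x,p)-\pi/2|\leq a$ and $|d(x,z)-\pi/2|\leq\eta$, so
\[
\pi=d(z,\beta(\pi/2))\leq d(z,p)+d(p,\beta(\pi/2))\leq(\eta+a)+(\eta-a)<\pi .
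\]
This contradiction proves the claim.

By Lemma~\ref{basic}(c), the $c_u$ define an immersion of $\R\times[0,1]$ with geodesic boundary. The induced metric is periodic, hence complete. This is a non-compact convex domain, contrary to Lemma~\ref{basic}(b).
\end{proof}

In particular, $L>2\ell$ implies that $\gamma$ is not simple. Since $\ell$ can be chosen arbitrarily close to $\pi/\sqrt{K_{\min}}$, the assertion about simple closed geodesics in (i) follows.

Enumerate the crossings of level $1$ increasingly as $P_i=(S_i,T_i)$, $i\in\Z$, so that $P_i$ has sign $(-1)^i$. Let $\mu_i$ be the midpoint of $P_i$. The number of these crossings per period is even, say $2q$. By Lemma~\ref{spacing}, for $m\geq0$,
\begin{equation}\label{one}
\mu_{i+m}-\mu_i\in J_m,\qquad T_i-\mu_i=\mu_i-S_i\in J_1,\qquad L\in J_{2q}.
\end{equation}
Note that $q\geq2$, because $L>2\ell$.

\subsection{Passing from one level to the next}

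A \emph{listing} of level $k$ is an increasing enumeration $(s_i,t_i)$, $i\in\Z$, of all crossings of level $k$, in which $(s_i,t_i)$ has sign $(-1)^i$.

\begin{lemma}\label{triangle}
Let $k\geq1$, let $k+1$ be admissible, and suppose that a listing of level $k$ satisfies $s_{i+1}<T_i<s_{i+3}$ for all $i$. Then for each $i$ there is a crossing $C_i=(\sigma_i,\tau_i)$ of level $k+1$ and sign $(-1)^i$ for which one of the following holds:
\begin{itemize}
\item[$(+)$] $S_i\leq\sigma_i<S_{i+1}$ and $\tau_i\leq t_{i+2}$;
\item[$(-)$] $S_{i-1}<\sigma_i\leq S_i$ and $\tau_i\geq t_{i+2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $(s,t)=(s_{i+2},t_{i+2})$. Reversing the orientation of $S^2$ if necessary, assume that $P_i$ and $(s,t)$ are positive. By hypothesis $T_{i-1}<s<T_{i+1}$. We use lenses of level $1$ with $\eta<D<\pi-k\eta$.

If $s>T_i$, let $\Lambda$ be the lens between $P_i$ and $P_{i+1}$. The point $\gamma(t)=\gamma(s)$ lies on its upper side, and $\gamma(r)$ enters $\Lambda$ as $r$ decreases from $t$. If $s<T_i$, let $\Lambda$ be the lens between $P_{i-1}$ and $P_i$. Then $\gamma(r)$ enters $\Lambda$ as $r$ increases from $t$. If $s=T_i$, then $(S_i,t)$ is a crossing of level $k+1$, and we take it as $C_i$ if it is positive. If it is negative, then $-\dot\gamma(t)$ lies strictly between $\dot\gamma(S_i)$ and $\dot\gamma(T_i)$. So $\gamma(r)$ enters the lens between $P_i$ and $P_{i+1}$ as $r$ decreases, and we proceed as for $s>T_i$.

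Follow $\gamma(r)$ inside $\Lambda$, in the indicated direction, until it meets the boundary again. Let $(u(r),v(r))$ be the parameters of the rung through the moving point. They extend continuously to the corners. By~\eqref{near},
\[
d(\gamma(r-k\omega),\gamma(v))\leq k\eta+d(\gamma(r),\gamma(v))<k\eta+D<\pi .
\]
Hence $|r-k\omega-v(r)|$ never equals $\pi$. It is at most $k\eta$ for $r=t$, so it stays below $\pi$ and equals the distance on the left. Thus
\begin{equation}\label{track}
|r-k\omega-v|\leq k\eta+d(\gamma(r),\gamma(v)).
\end{equation}
Since $v$ is bounded, the boundary is reached at some finite time $r=\tau$.

Suppose that this happens on the upper side, corners included. By~\eqref{track}, $(v,\tau)$ is a crossing of level $k$. If $s\geq T_i$, it precedes $(s,t)$, although $v\geq T_i>s_{i+1}$. If $s<T_i$, it follows $(s,t)$, although $v\leq T_i<s_{i+3}$. Both are impossible.

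So $\gamma(\tau)=\gamma(u)$ is an interior point of the lower side. By~\eqref{track} and~\eqref{rung},
\[
|\tau-u-(k+1)\omega|\leq k\eta+d(\gamma(u),\gamma(v))+|v-u-\omega|<\pi ,
\]
and $C_i=(u,\tau)$ has level $k+1$ by~\eqref{level}. If $s\geq T_i$, then $\dot\gamma(\tau)$ points into $\Lambda$, which lies to the left of its lower side. If $s<T_i$, it points out of $\Lambda$, which lies to the right. In both cases $C_i$ is positive. It satisfies $(+)$ in the first case and $(-)$ in the second.
\end{proof}

A listing of level $k$ is \emph{aligned} if, for all $i$,
\begin{equation}\label{aligned}
t_i-\mu_i\in J_{2k-1}\qquad\text{and}\qquad\mu_{i+2k-2}-s_i\in J_{2k-1}.
\end{equation}
Then $t_i-\mu_i$ is bounded, so level $k$ has exactly $2q$ crossings per period.

\begin{lemma}\label{interlace}
If $2k\leq n$, an aligned listing of level $k$ satisfies, for all $i$,
\begin{gather}
s_{i+1}<T_i<s_{i+3},\label{R1}\\
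S_{i+2k-1}<t_i<S_{i+2k+1},\label{R2}\\
s_{i+2k-1}<t_i<s_{i+2k+1}.\label{R3}
\end{gather}
\end{lemma}

\begin{proof}
In each line, the middle term minus the left term lies in $J_{2k}-J_{2k-1}$, and the right term minus the middle term lies in $J_{2k+1}-J_{2k}$. For the first two lines this follows from~\eqref{one} and~\eqref{aligned}; for instance,
\[
s_{i+3}-T_i=(\mu_{i+2k+1}-\mu_i)-(\mu_{i+2k+1}-s_{i+3})-(T_i-\mu_i).
\]
For the third it follows from Lemma~\ref{spacing}, since $k\leq n-1$ and half the span of a crossing of level $k$ lies in $J_k$. By~\eqref{order}, both sets consist of positive numbers.
\end{proof}

\begin{prop}\label{levels}
Every admissible level $k\leq(n+1)/2$ has an aligned listing.
\end{prop}

\begin{proof}
For $k=1$ this is~\eqref{one}. Suppose that level $k$ has an aligned listing, that $k+1$ is admissible, and that $2k+1\leq n$. By~\eqref{R1}, Lemma~\ref{triangle} provides crossings $C_i=(\sigma_i,\tau_i)$. We show that they form an aligned listing of level $k+1$.

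\emph{Step 1: $\tau_i-\mu_i\in J_{2k+1}$.} Put $g=\sigma_i-S_i$ and $w=\tau_i-T_i$. Then
\[
d(\gamma(T_i),\gamma(T_i+w))\leq|g|,\qquad\tau_i-\mu_i\in\tfrac12(w+g)+J_{k+1},
\]
and comparing the spans of $C_i$ and $P_i$ gives
\[
2k\pi-2\eta\leq w-g\leq2k\pi+2(k+1)\eta .
\]
Also $t_{i+2}-\mu_i\in J_{2k+1}$, and $(k+2)\eta\leq n\eta<\pi$.

In case $(+)$ the upper bound follows from $\tau_i\leq t_{i+2}$. Since $g\geq0$, we have $w\geq2k\pi-2\eta\geq(k-1)\omega+\pi$. So~\eqref{far} with $j=k-1$ gives $g\geq2k\pi-w$, which implies the lower bound.

In case $(-)$ the lower bound follows from $\tau_i\geq t_{i+2}$. Since $g\leq0$, we have $w\leq2k\pi+2(k+1)\eta\leq k\omega+\pi$. So~\eqref{far} with $j=k$ gives $-g\geq w-2k\ell$, which implies the upper bound.

\emph{Step 2: $\mu_{i+2k}-\sigma_i\in J_{2k+1}$.} Consider the geodesic $t\mapsto\gamma(-t)$ on the oppositely oriented sphere. Its level $1$ has the listing $(-T_{-i},-S_{-i})$, and with respect to it the listing $(-t_{2-2k-i},-s_{2-2k-i})$ of level $k$ is aligned. Apply Lemma~\ref{triangle} and Step 1 to this geodesic. We obtain crossings $C_i'=(\sigma_i',\tau_i')$ of $\gamma$, of level $k+1$ and sign $(-1)^i$, with $\mu_{i+2k}-\sigma_i'\in J_{2k+1}$. The midpoints $\nu_i$ of $C_i$ and $\nu_i'$ of $C_i'$ satisfy
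\begin{align*}
\nu_i-\mu_i&\in J_{2k+1}-J_{k+1}=k\pi+[-(k+1)\eta,(2k+1)\eta],\\
\nu_i'-\mu_i&\in J_{3k+1}-J_{2k+1}=k\pi+[-(2k+1)\eta,(3k+1)\eta].
\end{align*}
So $|\nu_i-\nu_i'|\leq(4k+2)\eta<2\pi$. Since signs alternate, different crossings of the same level and sign have midpoints at least $2\pi$ apart. Hence $C_i=C_i'$.

\emph{Step 3: $C_{i+1}$ is the successor of $C_i$ in level $k+1$.} The estimate for $\nu_i$ gives
\[
-\pi<\pi-(3k+2)\eta\leq\nu_{i+1}-\nu_i\leq\pi+(3k+3)\eta<3\pi ,
\]
because $3k+3\leq4k+2\leq2n$. The two crossings have opposite signs, so their positions in level $k+1$ differ by an odd integer. Consecutive midpoints are at least $\pi$ apart, so this integer is $1$.
\end{proof}

\subsection{Counting self-intersections}\label{count}

We will use repeatedly that a crossing of level $j$ is not the flip of a crossing of level $j'$ when $L>2(j+j')\ell$.

Suppose first that $q\geq n+2$. By~\eqref{one}, $L\geq2\pi(n+2)>2n\ell$. The levels $1,\dots,\lceil n/2\rceil$ and the flips of the levels $1,\dots,\lfloor n/2\rfloor$ are then $n$ disjoint families. Each has $2q$ crossings per period, by Proposition~\ref{levels}. Hence $N\geq nq\geq n(n+2)$, as required.

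\begin{prop}\label{parity}
If $2\leq q\leq n+1$, then $N\geq q^2$ and $L\geq2\pi(q+1)$.
\end{prop}

This finishes the proof of (i). Indeed, $2\pi(q+1)\leq L\leq2q\ell$ and~\eqref{order} force $q=n+1$. So $L\geq2\pi(n+2)$ and $N\geq(n+1)^2>n(n+2)$.

\begin{proof}
By~\eqref{one} and~\eqref{order},
\begin{equation}\label{long}
L>2(q-1)\ell ,
\end{equation}
so the levels $1,\dots,q-1$ are admissible. Put $m=\lfloor q/2\rfloor$. Then $m\leq(n+1)/2$ and $m\leq n-1$. Each of the levels $1,\dots,m$ has $2q$ crossings per period. Let $X_i=(s_i,t_i)$ be an aligned listing of level $m$.

\medskip
\noindent{\bf Case 1:} $q=2m$. We claim that no $X_i^*$ has level $m$. Suppose $X_i^*=X_h$. Then $h-i$ is odd, by comparison of signs, and the midpoints of $X_i,X_h,X_{i+2q}$ are spaced by $L/2$. The odd numbers $h-i$ and $i+2q-h$ have sum $2q$, and $q$ is even, so one of them is at most $q-1$. Lemma~\ref{spacing} gives $L/2\leq(q-1)\ell$, contradicting~\eqref{long}.

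By the claim and~\eqref{long}, the levels $1,\dots,m$ and their flips are $q$ disjoint families. So $2N\geq2q^2$. The span of $X_i^*$ exceeds $2(m-1)\ell$ by~\eqref{long}, and it is not in $J_{2m}$. By Lemma~\ref{loops} it is at least $2(m+1)\pi$. Adding the span of $X_i$ gives $L\geq2\pi(q+1)$.

\medskip
\noindent{\bf Case 2:} $q=2m+1$. Now $2m\leq n$ and $m+1$ is admissible. Lemmas~\ref{interlace} and~\ref{triangle}, with $k=m$, give crossings $C_i=(\sigma_i,\tau_i)$ of level $m+1$. Since $C_i$ has sign $(-1)^i$ and $S_{i-1}<\sigma_i<S_{i+1}$, the crossings $C_1,\dots,C_{2q}$ are distinct modulo the period.

We claim that no $C_i^*$ has level $m$. Suppose $C_i^*=X_h$. Then $h-i$ is odd, and
\[
\tau_i=s_h,\qquad\sigma_i=t_h-L=t_{h-4m-2}.
\]
In case $(+)$, \eqref{R3} gives $s_h\leq t_{i+2}<s_{i+2m+3}$, so $h\leq i+2m+1$. Then $\sigma_i\leq t_{i-2m-1}<S_i$ by~\eqref{R2}, contrary to $(+)$. In case $(-)$, \eqref{R3} gives $s_h\geq t_{i+2}>s_{i+2m+1}$, so $h\geq i+2m+3$. Then $\sigma_i\geq t_{i-2m+1}>S_i$ by~\eqref{R2}, contrary to $(-)$. This proves the claim.

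The span of $C_i^*$ exceeds $2(m-1)\ell$ by~\eqref{long}, and it is not in $J_{2m}$. So it is at least $2(m+1)\pi$, and $L\geq4(m+1)\pi=2\pi(q+1)$. The levels $1,\dots,m$, their flips, and the translates of $C_1,\dots,C_{2q}$ are $q$ disjoint families. Again $2N\geq2q^2$.
\end{proof}

\subsection{Examples}\label{examples}

We prove (ii) by adapting the construction of~\cite[\S3.3.2]{HS}. Let $R=(n+2)/(n+1)$. Since $\delta<R^{-2}<1$, there is a smooth function $g:[0,R^2]\to[0,1]$ with
\[
g(0)=1,\qquad g(R^2)=0,\qquad-1\leq g'\leq-\delta,
\]
such that $g'$ is constant near $0$ and equals $-1$ near $R^2$. Let $f$ be the even function which equals $R\cos s$ near $s=0$ and solves $f'=-\sqrt{g(f^2)}$ for $s>0$, until it vanishes. The metric $ds^2+f(s)^2d\theta^2$, $\theta\in\R/2\pi\Z$, has curvature
\[
-f''/f=-g'(f^2)\in[\delta,1].
\]
Near the two ends the curvature is constant and $|f'|\to1$. So the metric extends smoothly to $S^2$.

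Near the equator, $s$ and $R\theta$ are locally the latitude and longitude of the unit sphere. Hence, for small $\epsilon>0$, the curve
\[
\tan s=\epsilon\sin(R\theta),\qquad\theta\in\R/2\pi(n+1)\Z,
\]
is a prime closed geodesic. It develops onto $n+2$ turns of a great circle, so its length is $2\pi(n+2)$. Ordered pairs of distinct parameters with the same image correspond to solutions of
\[
\sin(R\theta)=\sin\Big(R\theta+\frac{2\pi j}{n+1}\Big),\qquad1\leq j\leq n.
\]
There are $2(n+2)$ solutions for each $j$. Hence $N=n(n+2)$, and Theorem~\ref{main} is proved.

\appendix
\section{Proof of Lemma~\ref{basic}}

(a) Let $\alpha,\beta$ have lengths $a\geq b$, with $c=(a+b)/2<\pi$. If $a=b$, both are the unique minimizer, so they coincide. If $a>b$, follow $\beta$ and then run backwards along $\alpha$ to $\alpha(c)$. This is a second path of length $c$ from $\alpha(0)$ to $\alpha(c)$, which is impossible.

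(b) By (a), two short transverse geodesics meet at most once. So the minimal geodesic between nearby points of a convex domain stays in the domain. Shortest paths exist by completeness, and are therefore geodesics. A shortest path between interior points avoids the boundary, since it can neither be tangent to a side nor pass through a corner. Hence it has no conjugate point in its interior, and its length is less than $\ell$. Boundary points are handled by passing to the limit. Finally, a complete bounded domain is compact.

(c) The variation field of the $c_r$ is a Jacobi field whose normal component has the same sign at both ends. The zeros of this component are simple and at least $\pi$ apart, so it has none on $c_r$.

(d) Each ball is a closed disk with connected complement. Janiszewski's theorem~\cite[\S1.1]{Po} says that if two closed subsets of $S^2$ have connected or empty intersection, and neither separates two given points, then neither does their union. So it suffices to show that the intersection of the two balls has at most one component.

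Let $m_1\neq m_2$ be the centers, and let $z$ minimize $H=\max\{d(m_1,\cdot),d(m_2,\cdot)\}$ on a component. Then $H$ has no direction of descent at $z$. So the two distances are equal at $z$ and their differentials are opposite. Thus $z$ is the midpoint of a geodesic from $m_1$ to $m_2$ of length at most $2\rho<\pi$, and there is only one such geodesic.

\end{document}
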